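\documentclass[11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\per}{per}

\title[A short proof of the circular law]{A short proof of the circular law for doubly stochastic variance profiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the circular law for random matrices $X$ with independent entries of bounded density and an arbitrary doubly stochastic variance profile. Han proved this law at bandwidth $n^\gamma$, with $\gamma>\frac56$ for Gaussian and $\gamma>\frac89$ for subgaussian entries. Han and Song then reached every diverging bandwidth by a second-moment method. We keep the outline of their method and replace its three main inputs by elementary inequalities for one quantity, $\det((X-z)^*(X-z)+\eta^2)$. The proof needs no information on the singular values of $X-z$, no expansion of a fourth moment, and no quoted inequality for permanents. Under a finite fourth moment it shows that the logarithmic potential converges at rate $b_n^{-1/10}$, where $b_n$ is the bandwidth.
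\end{abstract}

\maketitle

\section{Introduction}

The empirical spectral distribution (ESD) of an $n\times n$ matrix $A$ is
\[
\mu_A:=\frac1n\sum_{i=1}^n\delta_{\lambda_i(A)},
\]
where $\lambda_1(A),\dots,\lambda_n(A)$ are the eigenvalues, listed with multiplicity.

If the entries are i.i.d., centered and of variance $1/n$, then $\mu_A$ converges to the uniform law $\mu_{\rm circ}$ on the unit disk. This is the circular law, established through the work of Girko \cite{Girko}, Bai \cite{Bai}, Tao and Vu \cite{TV} and others; see the survey \cite{BC}. The usual proof writes $\log|\det(A-z)|$ as a sum over singular values, and most of the effort goes into the smallest ones. This step is especially hard when many entries are identically zero, as in a band matrix.

For band matrices of bandwidth $n^\gamma$, the first results with $\gamma<1$ are due to Jain, Jana, Luh and O'Rourke \cite{JJLO} and to Tikhomirov \cite{Tik}. Han \cite{Han24} treated all doubly stochastic profiles, with $\gamma>\frac56$ for Gaussian entries and $\gamma>\frac89$ for subgaussian entries of bounded density. His proof combines the least singular value bound of \cite{Tik} with resolvent estimates from free probability. Smaller bandwidths were then reached under symmetry or geometric assumptions on the profile \cite{Han25a,Han25b,Han26}. Recently Han and Song \cite{HS} proved the circular law for all doubly stochastic profiles of diverging bandwidth, by comparing $|\det(X-z)|^2$ with its mean. Theirs is the simplest proof known to us, and the purpose of this paper is to give a simpler one.

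\subsection{The circular law for a general profile}

\begin{definition}\label{def:regular}
Let $\xi$ be a real or complex random variable with $\E\xi=0$ and $\E|\xi|^2=1$. We call $\xi$ $L$-regular if $\xi=e^{\mathrm i\theta}(\xi'+\mathrm i\xi'')$, where $\theta$ is a real constant, $\xi'$ and $\xi''$ are independent real variables, and $\xi'$ has a density bounded by $L$.
\end{definition}

\begin{definition}[The model]\label{def:model}
Let $S=(s_{ij})$ be an $n\times n$ matrix with nonnegative entries whose rows and columns all sum to one. Let $\xi_{ij}$ be independent copies of a variable $\xi$ with $\E\xi=0$ and $\E|\xi|^2=1$. We set
\[
X=(x_{ij}),\qquad x_{ij}=\sqrt{s_{ij}}\,\xi_{ij},\qquad b_n^{-1}=\max_{i,j}s_{ij},
\]
and call $b_n$ the bandwidth. Note that $1\le b_n\le n$.
\end{definition}

\begin{example}
Dividing the adjacency matrix of any $d$-regular directed graph by $d$ gives a profile of bandwidth $d$. Periodic band matrices are of this form.
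\end{example}

The logarithmic potential of $\mu_{\rm circ}$ is
\[
\Phi(z)=\int\log|z-w|\,d\mu_{\rm circ}(w)=
\begin{cases}(|z|^2-1)/2,&|z|\le1,\\ \log|z|,&|z|>1.\end{cases}
\]

\begin{theorem}[Circular law for a general profile]\label{thm:main}
Let $X$ be as in Definition \ref{def:model}, with $\xi$ $L$-regular and $\E|\xi|^4<\infty$. There is a constant $C$, depending only on $L$ and $\E|\xi|^4$, such that for all $n$ and all $z\in\C$,
\begin{equation}\label{eq:rate}
\E\Big|\frac1n\log|\det(X-zI)|-\Phi(z)\Big|\le C(1+|z|^2)\,b_n^{-1/10}.
\end{equation}
If $b_n\to\infty$, then $\mu_X$ converges weakly in probability to $\mu_{\rm circ}$.
\end{theorem}

\begin{remark}
Theorem \ref{thm:main} contains both cases of \cite[Theorem 1.5]{Han24}. Subgaussian variables have a fourth moment, and the density hypotheses made there imply $L$-regularity. For a real or complex Gaussian $\xi$, use the principal axes of its covariance: the two components are then independent and one has variance at least $\frac12$, so $\xi$ is $\pi^{-1/2}$-regular. Section \ref{sec:variance} shows that the fourth moment is needed only for the rate.
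\end{remark}

\subsection{Products of independent matrices}

The bound \eqref{eq:rate} depends on the dimension only through the bandwidth. It therefore also gives the product circular law of \cite[Theorem 1.9]{Han24}, by one argument for any number of factors.

\begin{corollary}\label{cor:product}
Let $\xi$ be as in Theorem \ref{thm:main} and let $m=m_n$ be any sequence of positive integers. Let $X_1,\dots,X_m$ be independent $n\times n$ matrices whose entries are i.i.d.\ copies of $\xi/\sqrt n$. Then the empirical measure of the $nm$ zeros of $\det(z^mI-X_1\cdots X_m)$ converges weakly in probability to $\mu_{\rm circ}$ as $n\to\infty$.
\end{corollary}

\subsection{Main ideas and relation to earlier work}

Write $A=X-zI$ and
\[
Z_\eta=\det(A^*A+\eta^2I),\qquad\text{so that}\qquad Z_0=|\det A|^2\le Z_\eta .
\]
We show that, as $b_n\to\infty$,
\[
\E Z_0\ge e^{2n\Phi},\qquad \E Z_0^2\le e^{4n\Phi+o(n)},\qquad
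\log\E Z_0^p\le p\,\E\log Z_0+Cp^2n\quad(0<p\le\tfrac12).
\]
By H\"older's inequality, the first two bounds determine $\E Z_0^p$ up to a factor $e^{o(n)}$. The third bound, with $p$ small, then bounds $\E\log Z_0$ from below.

This outline is that of Han and Song \cite[Section 1.2]{HS}, and the third bound is a form of their row concentration lemma. Combining a second moment with concentration in this way goes back to Frieze \cite{Frieze}. The simplification lies in the other three inputs.

\begin{enumerate}
\item \emph{The higher moment.} In \cite{HS}, $\E|\det A|^4$ is expanded over pairs of matchings, whose short and long alternating cycles are estimated separately. The expansion is made for auxiliary entry laws with vanishing mixed third moments, and a row replacement argument returns to the original law. We use $Z_0\le Z_\eta$ instead. Each row enters $Z_\eta$ through a quadratic form of small variance, and this gives $\E Z_\eta^2\le e^{o(n)}(\E Z_\eta)^2$ directly.
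\item \emph{The upper bound on the mean.} In \cite{HS} it comes from a Gaussian matrix, Gaussian concentration, a trace computation over tree pairings, and the removal of a regularization. We write $\E Z_\eta$ as a Gaussian integral and bound the integrand pointwise.
\item \emph{The lower bound on the mean.} In \cite{HS} it comes from Gurvits' inequality for permanents \cite{Gur11}, which rests on a theorem of Schrijver \cite{Sch}. We prove the required case in half a page, by deleting the edges of a graph one at a time.
\end{enumerate}

Several of the tools are borrowed. The matching expansion of an expected determinant is due to Godsil and Gutman \cite{GG}, and regularized determinants were used to study their estimator of the permanent in \cite{FRZ}. Gaussian representations are familiar for matching polynomials \cite{ACM} and for moments of characteristic polynomials \cite{SS}. Lemma \ref{lem:HL} comes from the theory of Heilmann and Lieb \cite{HL}. The edge deletion adapts the capacity arguments of \cite{Gur08,AO,SV}, with Lemma \ref{lem:HL} in place of real stability. The results of \cite{HS} go further than ours: they allow some singular entry laws, and include almost sure convergence, an elliptic law and profiles that are not doubly stochastic.

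Section \ref{sec:used} states the two results we quote. Section \ref{sec:mean} estimates $\E Z_\eta$, Section \ref{sec:rows} contains the estimates in a single row, and Section \ref{sec:proof} proves Theorem \ref{thm:main} and Corollary \ref{cor:product}. Section \ref{sec:variance} is a supplement and is not used in these proofs.

\section{Two quoted results}\label{sec:used}

The density assumption is used only through the following bound, which goes back to Rogozin \cite{Rog}.

\begin{theorem}[{\cite[Theorem 1.2]{RV}}]\label{thm:density}
Let $\zeta_1,\dots,\zeta_n$ be independent real random variables with densities bounded by $L$, and let $c\in\R^n$ be a unit vector. Then $\sum_jc_j\zeta_j$ has a density bounded by $\sqrt2L$.
\end{theorem}

We also use Wick's formula \cite[Chapter 1]{Janson}. Let $g_1,\dots,g_n$ be independent standard complex Gaussians, with density $\pi^{-1}e^{-|w|^2}$. If $\alpha_i$ and $\beta_j$ are complex linear combinations of the $g_k$, then for all $I,J\subset[n]$,
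\begin{equation}\label{eq:wick}
\E\prod_{i\in I}\alpha_i\prod_{j\in J}\bar\beta_j=\sum_{\pi}\prod_{i\in I}\E\,\alpha_i\bar\beta_{\pi(i)} .
\end{equation}
The sum runs over the bijections $\pi:I\to J$, and is zero if $|I|\ne|J|$.

\section{The mean of the regularized determinant}\label{sec:mean}

From now on $X$ is as in Definition \ref{def:model}. We fix $z\in\C$ and write $r=|z|^2$, $\Phi=\Phi(z)$, $A=X-zI$ and $Z_\eta=\det(A^*A+\eta^2I)$. The potential $\Phi$ enters both bounds of this section through the identity
\begin{equation}\label{eq:phi}
e^{2\Phi}=\max_{s\ge0}\,(r+s)e^{-s},
\end{equation}
in which the maximum is attained at $s=\max(1-r,0)$.

\begin{proposition}\label{prop:mean}
For every $\eta>0$,
\[
e^{2n\Phi}\le\E Z_0\le\E Z_\eta\le\exp\Big\{n\Big(2\Phi+3\eta+\frac1{\eta\sqrt{b_n}}\Big)\Big\}.
\]
\end{proposition}

\subsection{Expansion over matchings}

Let $H$ be a finite bipartite graph, possibly with parallel edges, with edge weights $w_e\ge0$ and vertex weights $t=(t_v)$. Its matching polynomial is
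\[
F_H(t)=\sum_{M}\ \prod_{e\in M}w_e\prod_{v\text{ not covered by }M}t_v ,
\]
where $M$ runs over all sets of pairwise disjoint edges.

Let $\Gamma$ have vertices $1,\dots,n$ on one side and $1',\dots,n'$ on the other. It has an \emph{entry edge} $ij'$ of weight $s_{ij}$ for each pair $(i,j)$, and in addition a \emph{shift edge} $ii'$ of weight $r$ for each $i$. We claim that for $\eta\ge0$,
\begin{equation}\label{eq:matching}
\E Z_\eta=F_\Gamma(\eta,\dots,\eta).
\end{equation}
Indeed, the Cauchy--Binet formula gives
\[
Z_\eta=\sum_{|I|=|J|}\eta^{2(n-|I|)}|\det A_{I,J}|^2 .
\]
Multiplying out $\det A_{I,J}$ produces one term for each matching of $\Gamma$ that covers exactly $I\cup J'$. Up to sign, this term is the product of $x_{ij}$ over the entry edges and of $-z$ over the shift edges. Two different such matchings have different sets of entry edges, so their terms are orthogonal in $L^2$. The mean square of a term is $\prod_{e\in M}w_e$, and \eqref{eq:matching} follows.

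\subsection{The upper bound}

Take a real singular value decomposition $S=\sum_k\sigma_ku_kv_k^{T}$. Since $S$ is doubly stochastic,
\begin{equation}\label{eq:sv}
\sigma_k\le1,\qquad \sum_k\sigma_k\le\Big(n\sum_{i,j}s_{ij}^2\Big)^{1/2}\le\frac n{\sqrt{b_n}} .
\end{equation}
Set $\alpha=\sum_k\sqrt{\sigma_k}\,g_ku_k$ and $\beta=\sum_k\sqrt{\sigma_k}\,g_kv_k$, so that $\E\alpha_i\bar\beta_j=s_{ij}$. Then
\[
\E Z_\eta=\E\prod_{i=1}^n\big[r+(\eta+\alpha_i)(\eta+\bar\beta_i)\big].
\]
To see this, expand the product. A factor $r$ selects a shift edge, a factor $\eta$ leaves a vertex uncovered, and by \eqref{eq:wick} the remaining vertices are matched by entry edges. The result is \eqref{eq:matching}.

Put $h_i=\frac12(|\alpha_i|^2+|\beta_i|^2)$. Then $|\alpha_i\beta_i|\le h_i$ and $|\alpha_i|+|\beta_i|\le1+h_i$. By \eqref{eq:phi}, the modulus of the $i$th factor is therefore at most
\[
r+(1+\eta)(\eta+h_i)\le(1+\eta)^2\Big(r+\frac{\eta+h_i}{1+\eta}\Big)\le\exp\Big(2\Phi+3\eta+\frac{h_i}{1+\eta}\Big).
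\]
Now $\sum_ih_i=\sum_k\sigma_k|g_k|^2$, and the $|g_k|^2$ are independent exponential variables of mean one. Hence
\[
\E Z_\eta\le e^{n(2\Phi+3\eta)}\prod_k\Big(1-\frac{\sigma_k}{1+\eta}\Big)^{-1}
\le e^{n(2\Phi+3\eta)}\prod_k\Big(1+\frac{\sigma_k}\eta\Big).
\]
With \eqref{eq:sv}, this gives the upper bound in Proposition \ref{prop:mean}.

\subsection{The lower bound}

The polynomial $F_H$ is affine in each $t_v$. Its derivative $\partial_vF_H$ with respect to $t_v$ is $F_{H-v}$, the polynomial of the graph with the vertex $v$ removed.

\begin{lemma}\label{lem:HL}
If all vertex weights are positive and $u,v$ lie on opposite sides of $H$, then $\partial_uF_H\,\partial_vF_H\le F_H\,\partial_u\partial_vF_H$.
\end{lemma}

\begin{proof}
Let $q_v(H)=F_{H-v}/F_H$. Sorting the matchings by the edge that covers $v$, if any, gives
\[
\frac1{q_v(H)}=t_v+\sum_{e=vy}w_e\,q_y(H-v).
\]
Every $y$ in the sum lies on the side opposite to $v$. By induction on the number of vertices, $q_v(H)$ is therefore nonincreasing in the vertex weights on the side of $v$, and nondecreasing in those on the other side. In particular $\partial_u(\partial_vF_H/F_H)\ge0$.
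\end{proof}

The next lemma trades an edge for extra weight at its two endpoints.

\begin{lemma}\label{lem:delete}
Let $\kappa\ge0$, let all vertex weights $t$ be positive, and let $e=uv$ be an edge of weight $w$. Let $H'$ be $H$ with the edge $e$ deleted and all vertices kept. Then there is $\lambda>0$ such that
\[
F_{H'}(t')\le e^{\kappa^2w}F_H(t),
\]
where $t'$ is obtained from $t$ by adding $\kappa w\lambda$ to $t_u$ and $\kappa w/\lambda$ to $t_v$.
\end{lemma}

\begin{proof}
Write $F,F_u,F_v,F_{uv}$ for the values of $F_{H'}$ and its derivatives at $t$. They are positive, and $F_H(t)=F+wF_{uv}$. Take $\lambda=\sqrt{F_v/F_u}$. By Lemma \ref{lem:HL} and the Cauchy--Schwarz inequality,
\begin{align*}
F_{H'}(t')&=F+2\kappa w\sqrt{F_uF_v}+\kappa^2w^2F_{uv}\\
&\le\big(\sqrt F+\kappa w\sqrt{F_{uv}}\big)^2\le(1+\kappa^2w)(F+wF_{uv}).\qedhere
\end{align*}
\end{proof}

Start from $\Gamma$ with all vertex weights equal to $\eta>0$, and delete the entry edges one at a time by Lemma \ref{lem:delete}. Their weights sum to $n$, and only the $n$ disjoint shift edges remain. So there are numbers $\lambda_{ij}>0$ such that
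\[
\prod_{i=1}^n(r+t_it_{i'})\le e^{\kappa^2n}\,\E Z_\eta,\qquad
t_i=\eta+\kappa\sum_js_{ij}\lambda_{ij},\qquad t_{j'}=\eta+\kappa\sum_i\frac{s_{ij}}{\lambda_{ij}} .
\]
The rows and columns of $S$ sum to one, so the weighted AM--GM inequality gives
\[
t_i\ge\kappa\prod_j\lambda_{ij}^{s_{ij}},\qquad t_{j'}\ge\kappa\prod_i\lambda_{ij}^{-s_{ij}},\qquad\text{and hence}\qquad\prod_it_it_{i'}\ge\kappa^{2n}.
\]
Since $y\mapsto\log(r+e^y)$ is convex and increasing, it follows that $\prod_i(r+t_it_{i'})\ge(r+\kappa^2)^n$. Thus
\[
\E Z_\eta\ge\big[(r+\kappa^2)e^{-\kappa^2}\big]^n .
\]
Maximize over $\kappa$ using \eqref{eq:phi}, and let $\eta\downarrow0$ in the polynomial \eqref{eq:matching}. This completes the proof of Proposition \ref{prop:mean}.\qed

\section{Estimates in a single row}\label{sec:rows}

Let $\E_i$ denote expectation over the $i$th row of $X$ with the other rows fixed, and define $\mathbb P_i$ and $\Var_i$ likewise. We use the conventions $\log0=-\infty$ and $e^{-\infty}=0$. The following standard lemma says that the losses in Jensen's inequality add up over the rows.

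\begin{lemma}\label{lem:tensor}
Let $Y\ge0$ be an integrable function of $X$. If $\E_iY\le e^\delta\exp(\E_i\log Y)$ almost surely for every $i$, then $\E Y\le e^{n\delta}\exp(\E\log Y)$.
\end{lemma}

\begin{proof}
Let $G_kY=\exp(\E_1\cdots\E_k\log Y)$ be the geometric mean over the first $k$ rows, with $G_0Y=Y$. We claim that
\[
\E_kG_{k-1}Y\le G_{k-1}\E_kY\le e^\delta G_kY .
\]
The second inequality is the hypothesis. For the first, we may assume that $Y$ is bounded away from zero, by adding a constant and letting it decrease to zero. Jensen's inequality gives
\[
\frac{G_{k-1}Y}{G_{k-1}\E_kY}=G_{k-1}\Big(\frac Y{\E_kY}\Big)\le\E_1\cdots\E_{k-1}\Big(\frac Y{\E_kY}\Big),
\]
and $\E_k$ of the right side equals one. This proves the claim. Taking expectations gives $\E G_{k-1}Y\le e^\delta\,\E G_kY$ for $k=1,\dots,n$, and the lemma follows.
\end{proof}

We apply the lemma twice, first to $Z_\eta^2$ and then to a small power of $Z_0$.

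\begin{proposition}\label{prop:second}
Suppose $\E|\xi|^4<\infty$. For $\eta>0$ put $\tau=(4\E|\xi|^4+8r)/(b_n\eta^4)$. Then
\[
\E Z_\eta^2\le e^{2n\tau}(\E Z_\eta)^2 .
\]
\end{proposition}

\begin{proof}
Let $x$ be the $i$th row of $X$ and $a=x-ze_i^T$ the $i$th row of $A$. The matrix $B=A^*A-a^*a+\eta^2I$ does not depend on $x$. Its inverse $R$ is positive definite with $\|R\|\le\eta^{-2}$. We have $Z_\eta=Q\det B$, where
\[
Q=1+aRa^*=1+xRx^*-2\Re(\bar z\,xRe_i)+rR_{ii}\ge1 .
\]
The entries of $x$ are independent and centered, so
\[
\Var_i(xRx^*)\le2\E|\xi|^4\sum_{j,k}s_{ij}s_{ik}|R_{jk}|^2,\qquad
\E_i|xRe_i|^2=\sum_js_{ij}|R_{ji}|^2 .
\]
Every row and column of $R$ has squared norm at most $\eta^{-4}$. Since $s_{ik}\le b_n^{-1}$ and $\sum_js_{ij}=1$, both sums are at most $b_n^{-1}\eta^{-4}$. Hence $\Var_iQ\le\tau$.

As $\E_iQ\ge1$, we get $\E_iQ^2\le(1+\tau)(\E_iQ)^2$. The second derivative of the logarithm is at least $-1$ on $[1,\infty)$, so Taylor's formula at $\E_iQ$ gives $\E_i\log Q\ge\log\E_iQ-\tau/2$. Together these yield
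\[
\E_iZ_\eta^2\le e^{2\tau}\exp(\E_i\log Z_\eta^2).
\]
By Hadamard's inequality $Z_\eta^2$ is integrable. Lemma \ref{lem:tensor} and the bound $\E\log Z_\eta\le\log\E Z_\eta$ finish the proof.
\end{proof}

\begin{proposition}\label{prop:small}
Suppose $\xi$ is $L$-regular. There is a constant $C_L$, depending only on $L$, such that for $0<p\le\frac12$,
\[
\E Z_0^p\le\exp\big(p\,\E\log Z_0+C_Lp^2n\big).
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:tensor} it suffices to show that
\begin{equation}\label{eq:onerow}
\E_iZ_0^p\le\exp\big(p\,\E_i\log Z_0+C_Lp^2\big).
\end{equation}
With the other rows fixed, $\det A$ has the form $D=c_0+\sum_{j=1}^nc_j\xi_{ij}$. Write $c=(c_1,\dots,c_n)$, so that $\E_i|D|^2=|c_0|^2+\|c\|^2$. If this vanishes, both sides of \eqref{eq:onerow} are zero. Otherwise, by homogeneity, we may assume $|c_0|^2+\|c\|^2=1$. We claim that
\begin{equation}\label{eq:smallball}
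\mathbb P_i(|D|\le t)\le(4L+2)\sqrt t\qquad(t>0).
\end{equation}
Only $t\le\frac14$ needs proof. If $\|c\|<\sqrt t$, then $|c_0|>\frac34$, and Chebyshev's inequality gives
\[
\mathbb P_i(|D|\le t)\le\mathbb P_i(|D-c_0|\ge\tfrac12)\le4t\le2\sqrt t .
\]
If $\|c\|\ge\sqrt t$, absorb the phase $e^{\mathrm i\theta}$ of Definition \ref{def:regular} into $c$ and condition on the variables $\xi_{ij}''$. One of $\Re c$ and $\Im c$ has norm at least $\|c\|/\sqrt2$. By Theorem \ref{thm:density}, one of $\Re D$ and $\Im D$ then has a conditional density bounded by $2L/\|c\|$. So the probability is at most $4Lt/\|c\|\le4L\sqrt t$, which proves \eqref{eq:smallball}.

Let $W=\log|D|^2$. Its lower tail is exponential by \eqref{eq:smallball}, and $\E_ie^W=1$. Therefore $\E_i[W^2\max(1,e^{W/2})]\le C_L$. For $0<p\le\frac12$, Taylor's formula gives
\[
e^{pW}\le1+pW+p^2W^2\max(1,e^{W/2}).
\]
Taking $\E_i$ and using $1+y\le e^y$ yields \eqref{eq:onerow}.
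\end{proof}

\section{Proof of the circular law for general profiles and products}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Here $C$ denotes constants depending only on $L$ and $\E|\xi|^4$. Set
\[
Y=e^{-2n\Phi}Z_0,\qquad\eta=b_n^{-1/5}.
\]
Then $\eta^{-1}b_n^{-1/2}\le\eta$ and $b_n^{-1}\eta^{-4}=\eta$. Since $Z_0\le Z_\eta$, Propositions \ref{prop:mean} and \ref{prop:second} give
\begin{equation}\label{eq:moments}
1\le\E Y\le e^{4n\eta},\qquad\E Y^2\le e^{C(1+r)n\eta}.
\end{equation}
For $0<p\le\frac12$, H\"older's inequality gives
\[
1\le(\E Y)^{2-p}\le\E Y^p\,(\E Y^2)^{1-p},
\]
so $\E Y^p\ge e^{-C(1+r)n\eta}$. By Proposition \ref{prop:small} with $p=\frac12\sqrt\eta$,
\[
\E\log Y\ge\frac1p\log\E Y^p-C_Lpn\ge-C(1+r)n\sqrt\eta .
\]
On the other hand, since $n\eta\ge1$,
\begin{equation}\label{eq:positive}
\E(\log Y)_+\le\log(1+\E Y)\le5n\eta .
\end{equation}
Hence $\E|\log Y|=2\E(\log Y)_+-\E\log Y\le C(1+r)n\sqrt\eta$. Dividing by $2n$ gives \eqref{eq:rate}.

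For a smooth compactly supported function $\varphi$ on $\C$, the identity $\Delta\log|z|=2\pi\delta_0$ gives
\begin{equation}\label{eq:green}
\int\varphi\,d\mu_X-\int\varphi\,d\mu_{\rm circ}
=\frac1{2\pi}\int\Delta\varphi(z)\Big(\frac1n\log|\det(X-zI)|-\Phi(z)\Big)\,d^2z .
\end{equation}
By \eqref{eq:rate} and Fubini's theorem, the left side is $O_\varphi(b_n^{-1/10})$ in $L^1$. If $b_n\to\infty$, then $\mu_X\to\mu_{\rm circ}$ vaguely in probability. The limit is a probability measure, so the convergence is weak.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:product}]
Let $\mathcal L$ be the $nm\times nm$ block matrix with $X_k$ in block $(k,k+1)$, indices taken modulo $m$, and zeros elsewhere. Then $\det(zI-\mathcal L)=\det(z^mI-X_1\cdots X_m)$, so the measure in question is $\mu_{\mathcal L}$. The variance profile of $\mathcal L$ is doubly stochastic with bandwidth $n$. By \eqref{eq:rate} and \eqref{eq:green}, $\mu_{\mathcal L}\to\mu_{\rm circ}$ weakly in probability.
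\end{proof}

\section{The circular law without a fourth moment}\label{sec:variance}

The following statement is contained in \cite[Theorem 1.1]{HS}. We include it to show that the argument above does not owe its brevity to the moment assumption.

\begin{proposition}
Let $X$ be as in Definition \ref{def:model}, with $\xi$ a fixed $L$-regular variable. If $b_n\to\infty$, then $\mu_X\to\mu_{\rm circ}$ weakly in probability.
\end{proposition}

\begin{proof}
We keep the notation of Section \ref{sec:proof}. All estimates below are uniform for $z$ in a bounded set. For large $K$, let $\tilde\xi_{ij}$ be $\xi_{ij}\mathbf 1_{\{|\xi_{ij}|\le K\}}$, centered and rescaled to variance one. Then $\rho=\E\,\xi_{ij}\overline{\tilde\xi_{ij}}$ lies in $(0,1]$ and tends to $1$ as $K\to\infty$. Define $\tilde A$ and $\tilde Y$ from these entries. The proof of \eqref{eq:moments} did not use a density, so $\E\tilde Y^2\le e^{o(n)}$ for fixed $K$.

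Expand $\E[\det A\,\overline{\det\tilde A}]$ as in the proof of \eqref{eq:matching}. The only change is a factor $\rho$ for each entry edge, so this expectation is at least $\rho^n\E Z_0\ge\rho^ne^{2n\Phi}$. By H\"older's inequality,
\[
\rho^n\le\E\big(Y\tilde Y\big)^{1/2}\le(\E Y^{2/3})^{3/4}(\E\tilde Y^2)^{1/4}.
\]
Since $K$ is arbitrary, $\E Y^{2/3}\ge e^{-o(n)}$. The bounds $\E Y\le e^{4n\eta}$ and \eqref{eq:positive} use only the variance. H\"older's inequality with the exponents $p<\frac23<1$ now gives $\E Y^p\ge e^{-o(n)}$ for each fixed $0<p\le\frac12$. Proposition \ref{prop:small} yields $\E\log Y\ge-C_Lpn-o(n)$. Letting $p\downarrow0$ and using \eqref{eq:positive}, we get $\E|\log Y|=o(n)$, and \eqref{eq:green} completes the proof.
\end{proof}

\end{document}
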